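\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opi}{\overline\pi}
\newcommand{\pkey}{\kappa^{\mathsf{P}}}
\newcommand{\qkey}{\kappa^{\mathsf{Q}}}
\newcommand{\patom}{\overline\kappa^{\mathsf{P}}}
\newcommand{\qatom}{\overline\kappa^{\mathsf{Q}}}

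\begin{document}

\title{An elementary proof of positivity for shifted key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Scrimshaw proved that $P$- and $Q$-key polynomials are nonnegative integer
combinations of key polynomials, and that the same holds with atoms in place of keys.
Their proof depends on the theory of involution Schubert polynomials and on the tableau rule
that expands Schubert polynomials into keys. We give a short proof that needs neither.
It rests on two computations with divided differences: one moves the monomial
$x_1x_2\cdots x_k$ past an isobaric operator, and the other uses a mirror symmetry of the
product $\prod_{i<j\leq n-i}(x_i+x_j)$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note gives a short, self-contained proof of the positivity theorem for the
\defn{shifted key polynomials} of Marberg and Scrimshaw~\cite{MS}.
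We begin with the theorem and the results behind its known proof, and then explain what
takes their place.

\subsection{Key polynomials for orbit closures}

A \defn{key polynomial} is the image of a dominant monomial $x^\lambda$ under an isobaric
divided difference operator $\pi_w$. An \defn{atom polynomial} is its image under a companion
operator $\opi_w$. The $P$- and $Q$-versions of these polynomials arise when $x^\lambda$ is
replaced by a product of linear forms $x_i+x_j$ over the shifted diagram of a strict partition.
By \cite[Thm.~2.9]{MS}, restated below as Theorem~\ref{main-thm}, the shifted keys are nonzero
sums of keys and the shifted atoms are sums of atoms.

In \cite{MS} this is deduced from $K$-theoretic statements, using theorems of
Shimozono and Yu~\cite{SY} and of Brion~\cite{Brion02}.
If the $K$-theory is removed from that argument, three substantial inputs remain:
\begin{itemize}
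\item The products in question are \defn{involution Schubert polynomials}, which represent
closures of symplectic and orthogonal orbits in the flag variety \cite{HMP1,HMP5,WY}.

\item Involution Schubert polynomials are sums of Schubert polynomials. This comes from the
geometry of the orbits \cite{Brion98,WY}, and the summands are described in \cite{CJW}.
There are also algebraic proofs, by way of transition formulas \cite{HMP3} or pipe
dreams \cite{HMP6}.

\item Schubert polynomials are sums of key polynomials \cite{LS,RS}. Proofs of this use
versions of Edelman--Greene insertion \cite{Assaf,RS}, crystals \cite{AS}, or the
representation theory of the Borel subgroup.
\end{itemize}

\subsection{Positivity from divided differences}

We also pass through Schubert polynomials, but we assume only their definition and the fact
that they form a basis. No involutions, orbits, tableaux, or crystals appear. There are two
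main steps.
\begin{itemize}
\item Multiplication by $x_1x_2\cdots x_k$ takes sums of keys to sums of keys
(Proposition~\ref{mult-prop}). The proof is a three-case commutation rule.
This one fact shows that Schubert polynomials are sums of keys, and it also reduces the
$Q$-case of the theorem to the $P$-case.

\item For even $n$, the product $\Phi_n=\prod_{i<j\leq n-i}(x_i+x_j)$ is a sum of Schubert
polynomials (Proposition~\ref{staircase-prop}). Since $\partial_i\Phi_n=\partial_{n-i}\Phi_n$,
the entry $1$ of a permutation can be slid to the front without changing a nonzero Schubert
coefficient. Setting $x_1=0$ then reduces $n$ to $n-2$.
\end{itemize}

The intermediate statements are known; what we contribute is the direct route through them.
Proposition~\ref{mult-prop} is a consequence of the excellent filtration theorem of Polo and
Mathieu \cite{Mathieu,Polo}, whose crystal version is in \cite{Joseph,LLM}.
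Our commutation rule is the minuscule case of the calculation behind Pittie and Ram's
Pieri--Chevalley formula~\cite{PR}, where no path model is needed.
The recursion in Corollary~\ref{schubert-cor} is a form of Magyar's formula~\cite{Magyar}.
The product $\Phi_n$ and its positivity are found in Wyser and Yong~\cite{WY}, and its mirror
symmetry is an instance of their recurrence.
The descent from $\Phi_n$ to smaller products, one factor at a time, follows Hamaker, Marberg,
and Pawlowski \cite{HMP1,HMP5}, and the passage from keys to atoms follows \cite[Lem.~3.1]{MS}.
All of these steps are proved below.
We do not treat the refinements for Lascoux polynomials in \cite[\S3]{MS}.

\subsection{Outline}

Section~\ref{def-sect} contains the definitions and the statement of the theorem.
The proof occupies Section~\ref{proof-sect}.

\section{Shifted key and atom polynomials}\label{def-sect}

All polynomials lie in $\ZZ[x_1,x_2,\dots]$. We write $[n]=\{1,2,\dots,n\}$ and
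$\omega_k=x_1x_2\cdots x_k$, with $\omega_0=1$.
The transpositions $s_i=(i\;\,i+1)$ generate the group $S_\infty=\bigcup_n S_n$, which has
length function $\ell$ and acts on polynomials by permuting the variables.
Sums are finite, may be empty, and may have repeated terms.

\subsection{Key and atom polynomials}

For $i\geq 1$ define
\[
\partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\pi_i f=\partial_i(x_if)=f+x_{i+1}\partial_i f,\qquad
\opi_i=\pi_i-1.
\]
These operators commute with multiplication by $s_i$-invariant polynomials.
The polynomial $\pi_if$ is always $s_i$-invariant, and we have $\pi_i(1)=1$ and
$\pi_i(x_{i+1})=0$. Two further identities are immediate from the definitions:
\begin{align}
x_i\,\pi_if&=x_if+\pi_i(x_{i+1}f), \label{commute-eq}\\
\partial_i(\omega_if)&=\omega_{i-1}\,\pi_if. \label{omega-eq}
\end{align}
In the first, both sides equal $x_if+x_ix_{i+1}\partial_if$.

Each of the three families satisfies the braid relations (see \cite[Ch.~II]{Macdonald}).
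We may therefore set $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ for any reduced expression
$w=s_{i_1}\cdots s_{i_l}$, and define $\pi_w$ and $\opi_w$ in the same way.
As $\partial_i^2=0$, $\pi_i^2=\pi_i$, and $\opi_i\pi_i=0$, we have
\begin{equation}\label{hecke-eq}
\begin{aligned}
\partial_v\partial_i&=\partial_{vs_i},\quad & \pi_v\pi_i&=\pi_{vs_i},\quad &
\opi_v\pi_i&=\opi_v+\opi_{vs_i}\quad &&\text{if }v(i)<v(i+1),\\
\partial_v\partial_i&=0, & \pi_v\pi_i&=\pi_v, &
\opi_v\pi_i&=0 &&\text{if }v(i)>v(i+1).
\end{aligned}
\end{equation}

\begin{definition}
Let $\alpha$ be a weak composition, let $\lambda$ be its decreasing rearrangement, and let $u$
be the shortest permutation with $\alpha=u\lambda$. The \defn{key polynomial} and
\defn{atom polynomial} of $\alpha$ are $\kappa_\alpha=\pi_ux^\lambda$ and
$\overline\kappa_\alpha=\opi_ux^\lambda$.
A polynomial is \defn{key positive} if it is a sum of key polynomials, and
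\defn{atom positive} if it is a sum of atom polynomials.
\end{definition}

For any partition $\lambda$ and any $v\in S_\infty$, the polynomial $\pi_vx^\lambda$ is a key
and $\opi_vx^\lambda$ is an atom or zero. Indeed, if $v$ is not the shortest permutation taking
$\lambda$ to $v\lambda$, then $v(i)>v(i+1)$ for some $i$ with $\lambda_i=\lambda_{i+1}$.
In that case $\pi_vx^\lambda=\pi_{vs_i}x^\lambda$ and $\opi_vx^\lambda=0$.

\begin{lemma}\label{operator-lem}
Let $f$ be key positive and let $w\in S_\infty$. Then $\pi_wf$ is key positive and $\opi_wf$ is
atom positive. Moreover, if $f\neq0$ then $\pi_wf\neq0$.
\end{lemma}

\begin{proof}
Write $f$ as a sum of terms $\pi_ux^\lambda$. By \eqref{hecke-eq}, each product $\pi_w\pi_u$ has
the form $\pi_v$, and each product $\opi_w\pi_u$ is a sum of operators $\opi_v$.
This proves the first assertion.
For the second, take $N$ large and let $w_0$ be the longest element of $S_N$. Then
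$\pi_{w_0}\pi_w\pi_ux^\lambda=\pi_{w_0}x^\lambda$, which is the Schur polynomial
$s_\lambda(x_1,\dots,x_N)$ \cite[Ch.~II]{Macdonald}.
If $f\neq0$ then $\pi_{w_0}\pi_wf$ is a nonempty sum of Schur polynomials, so it is nonzero.
\end{proof}

\subsection{Shifted analogues}

Let $\mu=(\mu_1>\mu_2>\dots>\mu_r>0)$ be a strict partition, and set
\[
F^{\mathsf P}_\mu=\prod_{i=1}^r\prod_{j=1}^{\mu_i}(x_i+x_{i+j})
\qquad\text{and}\qquad
F^{\mathsf Q}_\mu=\prod_{i=1}^r\prod_{j=1}^{\mu_i}(x_i+x_{i+j-1}).
\]

\begin{definition}[{\cite[Def.~2.5]{MS}}]
For $w\in S_\infty$, the \defn{$P$- and $Q$-key polynomials} are
$\pkey_{w,\mu}=\pi_wF^{\mathsf P}_\mu$ and $\qkey_{w,\mu}=\pi_wF^{\mathsf Q}_\mu$.
The \defn{$P$- and $Q$-atom polynomials} are
$\patom_{w,\mu}=\opi_wF^{\mathsf P}_\mu$ and $\qatom_{w,\mu}=\opi_wF^{\mathsf Q}_\mu$.
\end{definition}

\begin{theorem}[{\cite[Thm.~2.9]{MS}}]\label{main-thm}
For every strict partition $\mu$ and every $w\in S_\infty$, the polynomials $\pkey_{w,\mu}$ and
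$\qkey_{w,\mu}$ are nonzero and key positive, and the polynomials $\patom_{w,\mu}$ and
$\qatom_{w,\mu}$ are atom positive.
\end{theorem}

In view of Lemma~\ref{operator-lem}, our task is to show that $F^{\mathsf P}_\mu$ and
$F^{\mathsf Q}_\mu$ are key positive.

\section{Key expansions}\label{proof-sect}

\subsection{Multiplication by fundamental weights}

The following proposition is the only place where we have to produce key polynomials.

\begin{proposition}\label{mult-prop}
If $f$ is key positive, then so is $\omega_kf$ for every $k\geq0$.
\end{proposition}

\begin{proof}
Fix $k$. For $v\in S_\infty$, define a monomial $M_v$ and an operator $A_v$ by
\[
M_v=\prod_{j\,:\,v(j)\leq k}x_j\qquad\text{and}\qquad A_vf=\pi_v(M_vf).
\]
Then $M_{vs_i}=s_iM_v$, and $A_{\id}$ is multiplication by $\omega_k$. We first observe that
\begin{equation}\label{vanish-eq}
A_vf=0\qquad\text{if $v(i+1)\leq k<v(i)$ and $s_if=f$.}
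\end{equation}
For in this situation $\pi_v=\pi_v\pi_i$, while $M_vf$ is $x_{i+1}$ times an $s_i$-invariant
polynomial and so is killed by $\pi_i$. Next we claim that
\begin{equation}\label{rule-eq}
A_v\pi_i=\begin{cases}
0&\text{if }v(i+1)\leq k<v(i),\\
A_v+A_{vs_i}&\text{if }v(i)\leq k<v(i+1),\\
A_v\text{ or }A_{vs_i}&\text{otherwise.}
\end{cases}
\end{equation}
The first case follows from \eqref{vanish-eq}.
In the second case $\pi_v\pi_i=\pi_{vs_i}$, and we can write $M_v=x_ig$ and
$M_{vs_i}=x_{i+1}g$ with $s_ig=g$. So \eqref{commute-eq} gives
\[
A_v\pi_if=\pi_v(gx_if)+\pi_v\pi_i(gx_{i+1}f)=A_vf+A_{vs_i}f.
\]
In the third case $M_v=M_{vs_i}$ commutes with $\pi_i$, and $\pi_v\pi_i$ is $\pi_v$ or
$\pi_{vs_i}$.

By \eqref{rule-eq}, each operator $A_{\id}\pi_u$ is a sum of operators $A_v$.
It remains to show that $A_vx^\lambda$ is a key or zero when $\lambda$ is a partition.
If the exponents of $M_vx^\lambda$ are weakly decreasing, then $A_vx^\lambda$ is a key.
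If not, then the exponent of some $x_{i+1}$ exceeds that of $x_i$. As $M_v$ is squarefree, this
forces $\lambda_i=\lambda_{i+1}$ and $v(i+1)\leq k<v(i)$, so $A_vx^\lambda=0$ by
\eqref{vanish-eq}.
\end{proof}

\subsection{Schubert polynomials}

The \defn{Schubert polynomials} $\fkS_w$ for $w\in S_n$ are determined by
$\fkS_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\begin{equation}\label{schubert-eq}
\partial_i\fkS_w=\begin{cases}\fkS_{ws_i}&\text{if }w(i)>w(i+1),\\ 0&\text{otherwise,}\end{cases}
\qquad\text{for }i\in[n-1].
\end{equation}
We use the following textbook facts \cite[Ch.~IV]{Macdonald}.
The polynomial $\fkS_w$ is homogeneous of degree $\ell(w)$, one has $\fkS_{\id}=1$, and
$\{\fkS_w:w\in S_n\}$ is a $\ZZ$-basis for the span $H_n$ of the monomials dividing
$x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$.
By \eqref{schubert-eq}, if $f\in H_n$ is homogeneous of degree $\ell(w)$, then the coefficient
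of $\fkS_w$ in $f$ is the integer $\partial_wf$.

Let $\cC_n$ be the set of sums of Schubert polynomials indexed by $S_n$.
This set is preserved by $\partial_1,\dots,\partial_{n-1}$.
For $u\in S_{n-1}$, let $\hat u\in S_n$ be the permutation with one-line notation
$(u(1)+1,\dots,u(n-1)+1,1)$. Then
\begin{equation}\label{hat-eq}
\fkS_{\hat u}=\omega_{n-1}\fkS_u,\qquad\text{and hence}\qquad
\omega_{n-1}\,\cC_{n-1}\subseteq\cC_n.
\end{equation}
This is clear when $u$ is the longest element. It follows for all $u$ from \eqref{schubert-eq},
since $\omega_{n-1}$ commutes with $\partial_1,\dots,\partial_{n-2}$.

\begin{corollary}\label{schubert-cor}
Every element of $\cC_n$ is key positive.
\end{corollary}

\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Let $w\in S_n$ have $w(k)=1$.
Moving the entry $1$ to the end of $w$ gives $\hat u$ for some $u\in S_{n-1}$.
By \eqref{schubert-eq}, \eqref{hat-eq}, and repeated use of \eqref{omega-eq},
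\[
\fkS_w=\partial_k\partial_{k+1}\cdots\partial_{n-1}(\omega_{n-1}\fkS_u)
=\omega_{k-1}\,\pi_k\pi_{k+1}\cdots\pi_{n-1}\fkS_u.
\]
The right side is key positive by induction, Lemma~\ref{operator-lem}, and
Proposition~\ref{mult-prop}.
\end{proof}

\subsection{Products over shifted diagrams}

In this section a \defn{pair} means an element $(i,j)\in\ZZ^2$ with $1\leq i<j$.
For a finite set $E$ of pairs, let $F_E=\prod_{(i,j)\in E}(x_i+x_j)$.
Assume that $n\geq2$ is even, let $\Delta_n$ be the set of pairs with $i+j\leq n$, and write
$\Phi_n=F_{\Delta_n}$.

\begin{lemma}\label{mirror-lem}
We have $\partial_i\Phi_n=\partial_{n-i}\Phi_n$ for all $i\in[n-1]$, and
$\partial_{n/2}\Phi_n=0$.
\end{lemma}

\begin{proof}
Let $a\notin\{i,i+1\}$. Then $x_a+x_i$ is a factor of $\Phi_n$ exactly when $a\leq n-i$, and
$x_a+x_{i+1}$ is a factor exactly when $a<n-i$.
If $i=n/2$, these conditions on $a$ agree, so $\Phi_n$ is $s_i$-invariant.
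Otherwise $n-i\notin\{i,i+1\}$, because $n$ is even, and $s_i$ permutes the factors other than
$x_i+x_{n-i}$. Thus $\partial_i\Phi_n=\Phi_n/(x_i+x_{n-i})$, and this expression is unchanged
when $i$ is replaced by $n-i$.
\end{proof}

\begin{proposition}\label{staircase-prop}
The polynomial $\Phi_n$ belongs to $\cC_n$.
\end{proposition}

\begin{proof}
As $\Phi_2=1$, we may assume that $n\geq4$ and $\Phi_{n-2}\in\cC_{n-2}$.
Each variable $x_i$ with $i\in[n]$ occurs in at most $n-i$ factors, so $\Phi_n\in H_n$.
Let $c$ be a nonzero coefficient in the Schubert expansion of $\Phi_n$.
Among the $w\in S_n$ with $\ell(w)=\deg\Phi_n$ and $\partial_w\Phi_n=c$, choose one with
$w^{-1}(1)$ minimal.

We claim that $w(1)=1$. Suppose instead that $w(i+1)=1$ with $i\geq1$, and put $v=ws_i$.
Then $\ell(v)=\ell(w)-1$, and Lemma~\ref{mirror-lem} gives
\[
c=\partial_v\partial_i\Phi_n=\partial_v\partial_{n-i}\Phi_n.
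\]
Since $c\neq0$, we must have $i\neq n/2$ and $\partial_v\partial_{n-i}=\partial_{w'}$, where
$w'=vs_{n-i}$ has the same length as $w$.
As $n$ is even and $i\neq n/2$, the transposition $s_{n-i}$ fixes $i$.
Hence $w'(i)=v(i)=1$, which contradicts the choice of $w$.

Now define $u\in S_{n-1}$ by $u(j)=w(j+1)-1$. Adding one to each letter of a reduced word for
$u$ gives a reduced word for $w$.
The substitution $\rho\colon f\mapsto f(0,x_1,x_2,\dots)$ fixes constants and satisfies
$\rho\,\partial_{j+1}=\partial_j\,\rho$ for $j\geq1$.
It sends the factors of $\Phi_n$ involving $x_1$ to $x_1,\dots,x_{n-2}$, and it sends the other
factors to those of $\Phi_{n-2}$. Therefore
\[
c=\rho(\partial_w\Phi_n)=\partial_u\,\rho(\Phi_n)=\partial_u(\omega_{n-2}\Phi_{n-2}).
\]
Since $\omega_{n-2}\Phi_{n-2}\in\cC_{n-1}$ by \eqref{hat-eq}, we conclude that $c>0$.
\end{proof}

Call a set $E$ of pairs a \defn{lower set} if, whenever $(i,j)\in E$, it contains every pair
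$(a,b)$ with $a\leq i$ and $b\leq j$.

\begin{corollary}\label{lower-cor}
If $E\subseteq\Delta_n$ is a lower set, then $F_E\in\cC_n$.
\end{corollary}

\begin{proof}
We use downward induction on $|E|$, starting from Proposition~\ref{staircase-prop}.
If $E\neq\Delta_n$, choose $(i,j)\in\Delta_n\setminus E$ with $i+j$ minimal and, subject to this,
with $i$ minimal. Then $E'=E\cup\{(i,j)\}$ is a lower set, so $F_{E'}\in\cC_n$.

By minimality, $E$ contains $(a,j)$ and $(a,j+1)$ for all $a\in[i-1]$.
As $E$ is a lower set that omits $(i,j)$, it contains no pair $(a,b)$ with $a\geq i$ and
$b\geq j$. So the pairs just listed are the only ones in $E$ that involve $j$ or $j+1$, and
$F_E$ is $s_j$-invariant. It follows that
$F_E=\partial_j\bigl((x_i+x_j)F_E\bigr)=\partial_jF_{E'}\in\cC_n$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $\mu$ have $r$ nonzero parts. Then $F^{\mathsf P}_\mu=F_E$ for
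$E=\{(i,j): i\in[r],\ i<j\leq i+\mu_i\}$.
Because $\mu$ is strict, $i+\mu_i$ is weakly decreasing for $i\in[r]$, so $E$ is a lower set.
It is contained in $\Delta_n$ for large even $n$.
Hence $F^{\mathsf P}_\mu$ is key positive by Corollaries~\ref{lower-cor} and~\ref{schubert-cor}.

Separating the factors with $j=1$ in the definition of $F^{\mathsf Q}_\mu$ gives
\[
F^{\mathsf Q}_\mu=2^r\,\omega_r\,F^{\mathsf P}_\nu,
\]
where $\nu$ is the strict partition $(\mu_1-1,\dots,\mu_r-1)$, with a final zero discarded.
So $F^{\mathsf Q}_\mu$ is key positive by Proposition~\ref{mult-prop}.
Both products are nonzero, and Lemma~\ref{operator-lem} now yields every assertion of the theorem.
\end{proof}

\begin{example}
For $n=4$ we have
\[
F^{\mathsf P}_{(2)}=\Phi_4=(x_1+x_2)(x_1+x_3)=\fkS_{3124}+\fkS_{1342}
=x_1^2+\pi_1\pi_2(x_1x_2)=\kappa_2+\kappa_{011}.
\]
The sliding step in Proposition~\ref{staircase-prop} takes $3124$ to $1342$.
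To expand $F^{\mathsf Q}_{(3)}=2x_1F^{\mathsf P}_{(2)}$, apply \eqref{rule-eq} with $k=1$ to get
$A_{\id}\pi_1\pi_2=A_{s_2}+A_{s_1}+A_{s_1s_2}$. Thus
\[
x_1\kappa_{011}=\pi_2(x_1^2x_2)+\pi_1(x_1x_2^2)+\pi_1\pi_2(x_1x_2x_3)
=\kappa_{201}+0+\kappa_{111},
\]
and $F^{\mathsf Q}_{(3)}=2(\kappa_3+\kappa_{201}+\kappa_{111})$.
Both expansions agree with \cite[Tables~1 and~2]{MS}.
\end{example}

\end{document}
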